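\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cla}[theo]{Claim}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\makeatletter
\renewcommand{\@seccntformat}[1]{\S\,\csname the#1\endcsname\quad}
\makeatother
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\vt}{\vartheta}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Mad Spectrum Theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

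\begin{abstract}
\noindent Let $\CC$ be a set of uncountable cardinals, closed under singular
limits, with minimum $\vt=\vt^{<\vt}$ and maximum $\kappa=\kappa^{<\vt}$.
According to a theorem of Shelah and Spinas, in some c.c.c.\ extension the
infinite mad families have exactly the sizes in $\CC$. We give an elementary
proof, using one explicitly defined forcing with finite conditions.
\end{abstract}

\section{Introduction}

Two sets $X,Y\subseteq\omega$ are \textbf{almost disjoint} (\textbf{a.d.}),
written $X\perp Y$, if their intersection is finite. Otherwise we say that $X$
\textbf{hits} $Y$. For a family $\B$, let $\B^\perp$ consist of the sets that
hit no member of $\B$. A family $\B$ of pairwise a.d.\ infinite sets is
\textbf{mad} if $\B^\perp$ has no infinite member. The sizes of the infinite
mad families form the \textbf{mad spectrum} $\mathcal{A}$.

Hechler [H] showed that $\mathcal{A}$ is closed under singular limits, and that
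any set of uncountable cardinals can be forced into it. Blass [Bl] used
isomorphisms of names to keep other cardinals out. Shelah and Spinas
[ShSp, Theorem 3.1] stated the theorem in the abstract, which needs neither GCH
nor $\aleph_1\in\CC$. It also allows $\aleph_\omega\in\mathcal{A}$ together with
$\aleph_{\omega+1}\notin\mathcal{A}$, as asked for by Raghavan. Their method
was adapted to partitions into compact sets by Fischer and Schembecker [FS].
For partitions into Borel sets, Brian [Bn] showed that Raghavan's pattern is
impossible unless $0^\dagger$ exists.

We prove the full theorem as Theorem \ref{main}. From [ShSp] we take the plan
of following Hechler's forcing by many copies of all suitable small forcings,
and of comparing small complete subforcings by isomorphisms. There the
iteration, its subforcings and their isomorphisms are built by recursion, and
names are normalized with the help of [Sh620], in two cases depending on
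cardinal arithmetic. Here conditions are finite functions, subforcings arise by
restricting them, and isomorphisms by renaming coordinates. Besides basic
forcing we use two textbook facts:

\begin{itemize}
\item[(a)] if $\vt^{<\vt}=\vt$, then among any $\vt^+$ sets of size $<\vt$
there are $\vt^+$ that form a $\Delta$-system [K, II.1.6];
\item[(b)] a product of at most $2^{\aleph_0}$ separable spaces is separable
(Hewitt, Marczewski and Pondiczery; see [E, 2.3.15]).
\end{itemize}

Our way of excluding a cardinal $\lambda$ differs from that of [ShSp], where a
given a.d.\ family is extended by copying one of its names to unused
coordinates. In the arXiv version, the only one we have examined, that step
has a gap: the coordinates required in $(*)_3$(d) and $(*)_{10}$(d) need not
exist. For instance, assume GCH and let
$\CC=\{\aleph_1,\aleph_\omega,\aleph_{\omega+2}\}$. In the extension by
Hechler's factor $\QQ_{\aleph_\omega}$ alone there is a mad family of size
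$2^{\aleph_0}=\aleph_{\omega+1}$. The copied name would again depend only on
this factor, so it cannot extend the family.

Instead we show that a mad family of size $\lambda$ would be destroyed by a
sufficiently generic filter on a countable poset. The last step follows the
known argument that Cohen-indestructible families are somewhere tight
([Ku], [HG]). No result of [ShSp] is used.

\section{The Forcing}

\begin{defn}
A \textbf{potential mad spectrum} (p.m.s.) is a set $\CC$ of uncountable
cardinals that has a maximum and contains every singular $\mu$ with
$\mu=\sup(\CC\cap\mu)$.
\end{defn}

Fix a p.m.s.\ $\CC$ such that $\vt=\min(\CC)$ and $\kappa=\max(\CC)$ satisfy
$\vt^{<\vt}=\vt$ and $\kappa^{<\vt}=\kappa$. Then $\vt$ is regular and
$\mathrm{cf}(\kappa)\ge\vt$.

Let $H$ be a set disjoint from $\kappa$ and partitioned into \textbf{blocks}
with sizes in $\CC$, each size occurring $\kappa$ times. Choose one point in
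each block, its \textbf{anchor}, and write $x^*$ for the anchor of the block of
$x$. Our set of coordinates is $I=H\cup\kappa$. Each block will carry Hechler's
forcing, and each $x\in\kappa$ a small $\sigma$-centered forcing. Stronger
conditions are smaller.

\begin{defn}\label{pre}
A \textbf{precondition} $p$ is a finite partial function on $I$ together with a
number $n_p<\omega$, such that $p(x)\subseteq n_p$ for $x\in H$ and
$p(x)\in[\vt]^{<\omega}$ for $x\in\kappa$. Let $q\le p$ iff $n_q\ge n_p$,
$\dom q\supseteq\dom p$, and for all $x,y\in\dom p$:
\begin{itemize}
\item[(a)] $q(x)\cap n_p=p(x)$ if $x\in H$;
\item[(b)] $q(x)\cap q(y)\subseteq n_p$ if $x,y$ are distinct points of one block;
\item[(c)] $q(x)\supseteq p(x)$ if $x\in\kappa$.
\end{itemize}
Restricting $p$ or renaming its coordinates leaves $n_p$ unchanged.
\end{defn}

A \textbf{table} is a set of fewer than $\vt$ triples $(i,k,s)$, where $i<\vt$,
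$k<\omega$ and $s$ is a precondition. It \textbf{mentions} the points in the
domains of these $s$. There are $\kappa$ tables, and each mentions only a
bounded part of $\kappa$. So we can fix a list $\langle E_x:x<\kappa\rangle$ in
which every table occurs $\kappa$ times and $E_x$ mentions only points of
$H\cup x$. One should read $(i,k,s)$ as ``$s$ forces $i$ into the $k$-th
centered piece''.

\begin{defn}
A number $k<\omega$ is a \textbf{colour} of $p$ at $x\in\dom p\cap\kappa$ if for
every $i\in p(x)$ there is $s\ge p$ with $(i,k,s)\in E_x$. The forcing $\PP$
consists of the preconditions $p$ that have a colour at every
$x\in\dom p\cap\kappa$.
\end{defn}

If $q\le p$ and $q(x)=p(x)$, then a colour of $p$ at $x$ is also a colour of $q$
at $x$. We use this tacitly when we combine conditions. Clearly $|\PP|=\kappa$.

\begin{cla}
$\PP$ is c.c.c.
\end{cla}

\begin{proof}
By the $\Delta$-system lemma, among uncountably many conditions there are two,
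$p$ and $q$, with $n_p=n_q$, with equal values at their common coordinates in
$H$, and with a common colour at each common coordinate in $\kappa$. Their
coordinatewise union is a condition below both.
\end{proof}

\begin{defn}
A set $S\subseteq I$ is \textbf{closed} if it contains $x^*$ for every
$x\in S\cap H$, and all points mentioned by $E_x$ for every $x\in S\cap\kappa$.
For closed $S$ let $\PP_S=\{p\in\PP:\dom p\subseteq S\}$.
\end{defn}

Unions and intersections of closed sets are closed. Every set of size $<\vt$ is
included in a closed set of size $<\vt$, and hence the same holds for $\kappa$
in place of $\vt$. If $S$ is closed and $|S|<\vt$, then $|\PP_S|<\vt$, since for
$x\in\kappa$ the members of $p(x)$ must occur in $E_x$.

\begin{cla}\label{complete}
\begin{itemize}
\item[(1)] If $p,q\in\PP$ and $q\le p\res\dom q$, then $p$ and $q$ are compatible.
\item[(2)] If $S$ is closed and $p\in\PP$, then $p\res S\in\PP_S$, and every
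$q\le p\res S$ in $\PP_S$ is compatible with $p$. Thus $\PP_S$ is a complete
subforcing of $\PP$.
\end{itemize}
\end{cla}

\begin{proof}
For (1), add to $q$ the values of $p$ on $\dom p\setminus\dom q$, keeping $n_q$.
For (2), the witnesses $s$ for a colour at $x\in S$ have their domains in $S$,
so $p\res S$ is a condition. Now apply (1).
\end{proof}

Names for subsets of $\omega$ are always taken to be nice, hence countable. So
each such name $\dot Z$ has a \textbf{support}, that is, a closed set $S$ of
size $<\vt$ such that $\dot Z$ is a $\PP_S$-name.

\begin{defn}
1) An \textbf{embedding} of a closed set $S$ is a one-to-one map
$\varphi:S\to I$ that sends $S\cap H$ into $H$ and $S\cap\kappa$ into $\kappa$,
such that
\[
\varphi(x^*)=\varphi(x)^*\quad(x\in S\cap H),\qquad
E_{\varphi(x)}=\varphi(E_x)\quad(x\in S\cap\kappa).
\]
Here $\varphi$ acts on preconditions, tables and names by renaming coordinates.
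We say that $\varphi$ is \textbf{over} $R$ if it is the identity on $R$.

2) Let $R$ be closed. A point $x\in H\setminus R$ is \textbf{tied} to $R$ if
$x^*\in R$. A \textbf{pair over} $R$ is a pair $(S,\dot Z)$, where
$S\supseteq R$ is closed, $|S\setminus R|<\vt$, and $\dot Z$ is a $\PP_S$-name
for a subset of $\omega$. Two such pairs have the same \textbf{type} if an
embedding over $R$ maps one onto the other.
\end{defn}

An embedding $\varphi$ of $S$ has closed range, its inverse is an embedding, and
it induces an isomorphism from $\PP_S$ onto $\PP_{\varphi[S]}$. By Claim
\ref{complete} it therefore preserves the forcing of absolute statements, such
as $k\in\dot Z$ or $\dot Z\perp\dot B$. A union of two embeddings is an
embedding whenever it is a one-to-one function.

\begin{cla}\label{extend}
Assume $\vt<\kappa$, and let $R$ be closed with $|R|\le\vt$.
\begin{itemize}
\item[(1)] Let $S\supseteq R$ be closed with $|S\setminus R|<\vt$, and let
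$\varphi$ be an embedding of $R$. To the points $x\in S$ tied to $R$ assign
distinct values outside $\varphi[R]$, each in the block of $\varphi(x^*)$. Then
$\varphi$ extends to an embedding of $S$ that takes these values and sends the
rest of $S\setminus R$ outside any given set of size $\le\vt$.
\item[(2)] There are at most $\vt$ types of pairs over $R$.
\end{itemize}
\end{cla}

\begin{proof}
(1) For each block that intersects $S$ but not $R$, map its part in $S$ into a
new block disjoint from the given set, anchor to anchor. Then go through the
points $x\in(S\setminus R)\cap\kappa$ in increasing order. The table
$\varphi(E_x)$ is already defined and occurs $\kappa$ times in our list, so
there is a suitable unused value for $\varphi(x)$.

(2) Enumerate $S\setminus R$ in length $<\vt$. In terms of $R$ and this
enumeration, the type is determined by the anchors or tables of the enumerated
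points and by $\dot Z$. There are at most $\vt^{<\vt}=\vt$ possibilities.
\end{proof}

For a generic filter $G\subseteq\PP$ and $x\in H$ let
$a_x=\bigcup\{p(x):p\in G,\ x\in\dom p\}$. The next argument is Hechler's.

\begin{prop}\label{mad}
$\PP$ forces that $\{a_x:x\in K\}$ is a mad family of size $|K|$ for every block
$K$. Hence it forces $\CC\subseteq\mathcal{A}$ and $2^{\aleph_0}=\kappa$.
\end{prop}

\begin{proof}
By density and \ref{pre}(b), these sets are infinite and pairwise a.d. Suppose
$p$ forces that $\dot Z$ is infinite and hits none of them. Take a support $S$
of $\dot Z$ that contains $\dom p$ and the anchor of $K$, and pick
$x\in K\setminus S$. Choose $m$ and $r\le p$ in $\PP_{S\cup\{x\}}$ such that
$x\in\dom r$ and $r\Vdash\dot Z\cap\dot a_x\subseteq m$. There are
$k\ge\max(m,n_r)$ and $q\le r\res S$ in $\PP_S$ with $n_q>k$ and
\[
q\Vdash k\in\dot Z\setminus\bigcup\{\dot a_y:y\in K\cap S\cap\dom r\}.
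\]
Extend $q$ by the value $r(x)\cup\{k\}$ at $x$. The result is a condition below
$r$ that forces $k\in\dot Z\cap\dot a_x$, a contradiction. Finally, there are
only $\kappa^{\aleph_0}=\kappa$ nice names for reals.
\end{proof}

\section{Eliminating the cardinals below $\min(\CC)$}

The coordinates in $\kappa$ provide a form of Martin's axiom for small posets
and many dense sets. Let $G$ be any $\PP$-generic filter.

\begin{cla}\label{ma}
In $\V[G]$, let $\QQ$ be a $\sigma$-centered poset of size $<\vt$, and let
$D_\xi$, $\xi<\nu$, be dense in $\QQ$, where $\nu<\kappa$. Then some centered
subset of $\QQ$ intersects every $D_\xi$.
\end{cla}

\begin{proof}
We may assume that $\QQ$ is an ordering of some $\gamma<\vt$. Write
$\QQ=\bigcup_{k<\omega}F_k$ with each $F_k$ centered and upward closed, and let
$p_0\in G$ force all this. There is a closed set $W$ of size $<\kappa$ such that
$p_0\in\PP_W$ and all these objects have $\PP_W$-names. For $i<\gamma$ and
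$k<\omega$ choose an antichain $A_{i,k}$ that is maximal among the conditions of
$\PP_W$ forcing $i\in\dot F_k$. Pick $x\in\kappa\setminus W$ with
\[
E_x=\{(i,k,s):i<\gamma,\ k<\omega,\ s\in A_{i,k}\}.
\]
If $p$ has colour $k$ at $x$, then $p\res W\Vdash p(x)\subseteq\dot F_k$. Hence
$F=\bigcup\{p(x):p\in G,\ x\in\dom p\}$ is centered.

Let $\xi<\nu$, and let $p\le p_0$ be in $\PP_{W\cup\{x\}}$ with $x\in\dom p$.
Then $p\res W$ forces that $p(x)$ has a lower bound in $\dot D_\xi$. So there
are $j$, $l$ and $q\le p\res W$ in $\PP_W$ such that $q$ forces
$j\in\dot D_\xi$ and $p(x)\cup\{j\}\subseteq\dot F_l$. Strengthen $q$ to lie
below a member of $A_{i,l}$ for each $i\in p(x)\cup\{j\}$. Extending $q$ by the
value $p(x)\cup\{j\}$ at $x$ gives a condition below $p$, with colour $l$ at
$x$. By density, $F\cap D_\xi\ne\emptyset$.
\end{proof}

\begin{prop}\label{diag}
In $\V[G]$, let $\B$ be a family of fewer than $\kappa$ subsets of $\omega$. Let
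$\N\subseteq[\omega]^\omega$ be nonempty, of size $<\vt$, and a countable union
of families that are downward directed under inclusion. Suppose that for all
$X\in\N$ and $B\in\B$ there is $Y\in\N$ with $Y\subseteq X$ and $Y\perp B$. Then
$\B^\perp$ has an infinite member.
\end{prop}

\begin{proof}
Order $[\omega]^{<\omega}\times\N$ by letting $(t,Y)\le(s,X)$ iff
$s\subseteq t\subseteq s\cup X$ and $Y\subseteq X$. This poset is
$\sigma$-centered. The sets $\{(s,X):|s|\ge n\}$ for $n<\omega$ and
$\{(s,X):X\perp B\}$ for $B\in\B$ are dense. Let $F$ be centered and intersect
them all, and let $Z$ be the union of the first coordinates in $F$. Then $Z$ is
infinite, and $Z\subseteq s\cup X$ for all $(s,X)\in F$. So $Z\in\B^\perp$.
\end{proof}

\begin{cor}\label{small}
In $\V[G]$, no infinite a.d.\ family $\B$ of size $<\vt$ is mad.
\end{cor}

\begin{proof}
Let $\N$ consist of the complements of finite unions of members of $\B$.
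\end{proof}

\section{Eliminating the cardinals in the gaps of $\CC$}

\begin{theo}\label{main}
Let $\CC$ be a p.m.s.\ whose minimum $\vt$ and maximum $\kappa$ satisfy
$\vt^{<\vt}=\vt$ and $\kappa^{<\vt}=\kappa$. Then some c.c.c.\ forcing of
cardinality $\kappa$ forces $\mathcal{A}=\CC$.
\end{theo}

Adding $\vt$ Cohen reals preserves the hypotheses and forces
$2^{\aleph_0}=\vt$. The composition of this forcing with $\PP$ is c.c.c., and it
has a dense subset of size $\kappa$ because preconditions are finite. So we may
assume $2^{\aleph_0}=\vt$, and we show that $\PP$ itself is as required.

By \ref{mad} and \ref{small}, it remains to exclude each $\lambda\notin\CC$ with
$\vt<\lambda<\kappa$. Fix such a $\lambda$. As $\CC$ is closed under singular
limits, there is a regular $\sigma$ with
\[
\vt<\sigma\le\lambda\quad\text{and}\quad\CC\cap[\sigma,\lambda]=\emptyset .
\]

We need three claims. The first transfers almost disjointness from a name to
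copies of it. The point is that the copies may overlap the support of the other
name in any way. Call a set $\Psi$ of embeddings of $S$ over $R$
\textbf{spread} if for all finite $v\subseteq S\setminus R$ and finite
$w\subseteq I$ there is $\psi\in\Psi$ with $\psi[v]\cap w=\emptyset$.

\begin{cla}\label{transfer}
Let $S,T$ be closed, let $R=S\cap T$, and let $\Psi$ be a spread set of
embeddings of $S$ over $R$. Suppose that $q\in\PP_S$ forces $\dot Z\perp\dot B$,
where $\dot Z$ is a $\PP_S$-name and $\dot B$ is a $\PP_T$-name. Let $G$ be
generic with $q\res R\in G$. Then there are $q'\le q$ in $\PP_S$, $\psi\in\Psi$
and $m<\omega$ such that:
\begin{itemize}
\item[(a)] $\psi(q')\in G$;
\item[(b)] if $\chi\in\Psi$, $\chi(q')\in G$, and $\chi$ agrees with $\psi$ on
the points of $\dom q'$ tied to $R$, then
$\chi(\dot Z)^G\cap\dot B^G\subseteq m$.
\end{itemize}
In particular, $\psi(\dot Z)^G\perp\dot B^G$.
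\end{cla}

\begin{proof}
Let $t\le q\res R$ be any condition. By Claim \ref{complete}, $t\res T$ is
compatible with $q$. Choose $m$ and a common extension $r\in\PP_{S\cup T}$ that
forces $\dot Z\cap\dot B\subseteq m$. Choose $\psi\in\Psi$ moving
$\dom r\setminus T$ off $\dom r\cup\dom t$, and put
\[
q'=r\res S,\qquad r'=\psi(q')\cup(r\res T).
\]
Then $r'$ is a condition and $r'\le t\res T=t\res\dom r'$, so $r'$ is compatible
with $t$. By density we can therefore choose such $r$, $m$ and $\psi$ with
$r'\in G$. This gives (a).

Suppose (b) fails for $\chi$. Then some $s\in G$ below $r'$ and $\chi(q')$ forces
$k\in\chi(\dot Z)\cap\dot B$ for some $k\ge m$. Let
$h=\chi\cup\mathrm{id}_T$, a map from $S\cup T$ to $I$ that is at most
two-to-one. Put $s'=s\circ h$, with $n_{s'}=n_s$. Then
\[
s'\res S=\chi^{-1}(s\res\chi[S])\le r\res S,\qquad
s'\res T=s\res T\le r\res T .
\]
Hence $s'$ is a condition, and it forces $k\in\dot Z\cap\dot B$.

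We reach a contradiction by showing $s'\le r$. Only \ref{pre}(b) remains to be
checked, for $x\in\dom r\setminus T$ and $y\in\dom r\setminus S$ in the same
block. Their anchor lies in $S\cap T$, so $x$ is tied to $R$ and
$\chi(x)=\psi(x)$. Now $\psi(x)$ and $y$ are distinct points of $\dom r'$ in one
block. Since $s\le r'$, we get
$s'(x)\cap s'(y)=s(\psi(x))\cap s(y)\subseteq n_r$.
\end{proof}

\begin{cla}\label{countable}
$\PP$ forces the following. Let $\X,\B\subseteq\mathcal{P}(\omega)$, and suppose
that $\X\cap\B_0^\perp\ne\emptyset$ for every $\B_0\subseteq\B$ of size
$\le\vt$. Then there is a countable $\X'\subseteq\X$ such that every $B\in\B$ is
a.d.\ from some member of $\X'$.
\end{cla}

\begin{proof}
Suppose $p$ forces that $\dot\X,\dot\B$ form a counterexample. Since
$\vt^{\aleph_0}=\vt$, we can recursively choose names $\dot X_\xi$ for
$\xi<\vt^+$ and $\dot B_c$ for $c\in[\vt^+]^{\aleph_0}$ such that $p$ forces:
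\begin{itemize}
\item[(i)] $\dot B_c\in\dot\B$, and $\dot B_c$ hits $\dot X_\eta$ for all $\eta\in c$;
\item[(ii)] $\dot X_\xi\in\dot\X$, and $\dot X_\xi\perp\dot B_c$ for all $c\subseteq\xi$.
\end{itemize}
Let $S_\xi\supseteq\dom p$ be a support of $\dot X_\xi$. By the $\Delta$-system
lemma and \ref{extend}(2), there is $J\subseteq\vt^+$ of size $\vt^+$ such that
the $S_\xi$, $\xi\in J$, form a $\Delta$-system with root $R$, and the pairs
$(S_\xi,\dot X_\xi)$, $\xi\in J$, have the same type over $R$.

Let $c$ consist of the first $\omega$ members of $J$, and let $T\supseteq R$ be a
support of $\dot B_c$. Pick $\xi\in J\setminus c$ with $S_\xi\cap T=R$. For each
$\eta\in c$ take an embedding over $R$ that maps $(S_\xi,\dot X_\xi)$ onto
$(S_\eta,\dot X_\eta)$. These embeddings form a spread set. By (ii) and Claim
\ref{transfer}, $p$ forces $\dot X_\eta\perp\dot B_c$ for some $\eta\in c$,
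contrary to (i).
\end{proof}

The third claim is where we use that no block has its size in
$[\sigma,\lambda]$.

\begin{cla}\label{few}
$\PP$ forces the following. If $\B$ is a mad family of size $\lambda$ and
$\B_0\subseteq\B$ has size $\vt$, then there is $\D\subseteq\B_0^\perp$ of size
$<\sigma$ such that every infinite member of $\B_0^\perp$ hits a member of $\D$.
\end{cla}

\begin{proof}
Let $p_0$ force that $\langle\dot B_\alpha:\alpha<\lambda\rangle$ lists a mad
family without repetition, and let $\dot\B_0$ name
$\{\dot B_\alpha:\alpha<\vt\}$. Choose a closed set $R$ of size $\vt$ that
includes $\dom p_0$, a support of $\dot B_\alpha$ for each $\alpha<\vt$, and
every block of size $\vt$ that it intersects. Points tied to $R$ then lie in
blocks of size $>\vt$, so there is always room to apply \ref{extend}(1). For
$\alpha<\lambda$ choose $T_\alpha$ such that $(T_\alpha,\dot B_\alpha)$ is a pair
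over $R$. Let $L$ be the set of points tied to $R$ whose blocks have size
$<\sigma$. Then $|L|<\sigma$.

\medskip
\textbf{Step 1: The family $\D$.}
For each finite $u\subseteq L$ and each type over the closed set $R\cup u$, use
\ref{extend}(1) to choose $\vt$ pairs $(T,\dot D)$ of that type with pairwise
disjoint sets $T\setminus(R\cup u)$. Let $\D$ consist of the chosen names
$\dot D$ for which $p_0\Vdash\dot D\in\dot\B_0^\perp$. By \ref{extend}(2),
$|\D|<\sigma$.

We show that $p_0$ forces the values of these names to be as required.
Otherwise, some $p\le p_0$ forces that some $\dot Z$ is infinite, belongs to
$\dot\B_0^\perp$, and hits no member of $\D$. Let $S\supseteq\dom p$ be a support
of $\dot Z$. We first prove:

\begin{itemize}
\item[$(*)$] If $\alpha<\lambda$, $\varphi$ is an embedding of $R\cup S$ over
$R$, and $(\varphi[S]\cap T_\alpha)\setminus R$ is a finite subset of $L$, then
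$\varphi(p)\Vdash\varphi(\dot Z)\perp\dot B_\alpha$.
\end{itemize}

For $\alpha<\vt$ this holds because $\varphi$ fixes $\dot B_\alpha$. Let
$\alpha\ge\vt$, and write $(\varphi[S]\cap T_\alpha)\setminus R=\varphi[u]$. As
$\varphi$ fixes the anchors in $R$, we have $u\subseteq L$. Extend
$\varphi^{-1}\res(R\cup\varphi[u])$ to an embedding $\pi$ of $T_\alpha$. Since
$|S|<\vt$, after composing with an embedding over $R\cup u$ we may assume that
$(\pi[T_\alpha],\pi(\dot B_\alpha))$ is one of the chosen pairs and that
$\pi[T_\alpha]\cap(R\cup S)=R\cup u$. As $\pi$ fixes $p_0$ and all $\dot B_\beta$
with $\beta<\vt$, we have $\pi(\dot B_\alpha)\in\D$. Thus
$p\Vdash\dot Z\perp\pi(\dot B_\alpha)$. Finally, $\varphi\cup\pi^{-1}$ is a
one-to-one function, hence an embedding, and applying it gives $(*)$.

\medskip
\textbf{Step 2: Countably many copies of $\dot Z$.}
Let $S_0$ be the set of points of $S$ tied to $R$. Choose pairwise disjoint,
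countably infinite sets $A_x$, $x\in S_0$, with $A_x$ inside the block of $x$ and
disjoint from $R$. If $x\notin L$, its block has size $>\lambda$, and we take
$A_x$ disjoint from all the $T_\alpha$.

Give each $A_x$ the discrete topology. Since $|S_0|<\vt=2^{\aleph_0}$, the product
$\prod_{x\in S_0}A_x$ has a countable dense subset. List it as
$\langle f_n:n<\omega\rangle$, repeating each member infinitely often. By
\ref{extend}(1), extend each $f_n$ to an embedding $\varphi_n$ of $R\cup S$ over
$R$, so that the sets $\varphi_n[S\setminus(R\cup S_0)]$ are pairwise disjoint.

Let $G$ be generic with $\varphi_0(p)\in G$. Then $p_0\in G$. For $q\le p$ in
$\PP_S$ and a finite partial function $e$ on $S_0$ with $e(x)\in A_x$, put
\[
U(e,q)=\{n:e\subseteq f_n,\ \varphi_n(q)\in G\},\qquad
X(e,q)=\bigcup_{n\in U(e,q)}\varphi_n(\dot Z)^G .
\]
Let $\N=\{X(e,q):U(e,q)\ne\emptyset\}$. This is a nonempty family of fewer than
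$\vt$ infinite sets. For each $n$, the sets $X(e,q)$ with $n\in U(e,q)$ form a
downward directed family.

\medskip
\textbf{Step 3: Every member of $\N$ can be shrunk to avoid a given
$\dot B_\alpha^G$.}
Let $U(e,q)\ne\emptyset$ and $\alpha<\lambda$. Extend $e$ to an embedding
$\varphi\in\V$ of $R\cup S$ over $R$ that sends $S\setminus(R\cup\dom e)$ outside
$T_\alpha$. By the choice of the $A_x$ we have $\ran e\cap T_\alpha\subseteq L$.
So $(*)$ yields $\varphi(q)\Vdash\varphi(\dot Z)\perp\dot B_\alpha$.

The closed sets $\varphi[S]$ and $T_\alpha\cup\ran e$ intersect in
$R'=(S\cap R)\cup\ran e$. Consider the following set of embeddings of
$\varphi[S]$ over $R'$:
\[
\Psi=\{(\varphi_n\circ\varphi^{-1})\res\varphi[S]:e\subseteq f_n\}.
\]
It is spread. Indeed, let $v\subseteq S\setminus(R\cup\dom e)$ and $w\subseteq I$
be finite. For infinitely many $n$, the function $f_n$ extends $e$ and sends
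$v\cap S_0$ outside $w$. For all but finitely many $n$, the embedding $\varphi_n$
sends $v\setminus S_0$ outside $w$.

For any $n\in U(e,q)$ we have $\varphi(q)\res R'=\varphi_n(q)\res R'\in G$, so
Claim \ref{transfer} applies. Write the objects it provides as $\varphi(q')$,
$\varphi_l\circ\varphi^{-1}$ and $m$, where $q'\le q$ and $e\subseteq f_l$. Put
$e'=e\cup f_l\res(S_0\cap\dom q')$. By \ref{transfer}(a),
$l\in U(e',q')\subseteq U(e,q)$. All points of $\varphi[S]$ tied to $R'$ lie in
$\varphi[S_0]$, so \ref{transfer}(b) gives
$X(e',q')\cap\dot B_\alpha^G\subseteq m$. This completes Step 3.

\medskip
By Proposition \ref{diag}, some infinite set is a.d.\ from all $\dot B_\alpha^G$.
This contradicts $p_0\in G$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Work in $\V[G]$, and suppose that $\B$ is a mad family of size $\lambda$. Call
$X\subseteq\omega$ \textbf{large} if it hits at least $\sigma$ members of $\B$.
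Then $\omega$ is large.

Let $X$ be large, let $\B_0\subseteq\B$ have size $\vt$, and take $\D$ from Claim
\ref{few}. At least $\sigma$ sets $B\in\B\setminus\B_0$ hit $X$. For each of them,
$B\cap X$ is an infinite member of $\B_0^\perp$, so it hits some $D\in\D$. Since
$\sigma$ is regular and $|\D|<\sigma$, one $D$ serves $\sigma$ many $B$. Then
$X\cap D$ is a large subset of $X$ that belongs to $\B_0^\perp$.

Thus Claim \ref{countable} applies to the family of large subsets of $X$. It gives
a countable family $\X_X$ of large subsets of $X$ such that every $B\in\B$ is
a.d.\ from a member of $\X_X$.

Let $\N$ be the least family such that $\omega\in\N$ and $\X_X\subseteq\N$ for all
$X\in\N$. It is countable and satisfies the hypotheses of Proposition \ref{diag}.
So $\B$ is not mad, a contradiction. Hence $\lambda\notin\mathcal{A}$, and
therefore $\mathcal{A}=\CC$.
\end{proof}

\section*{References}

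\begin{itemize}
\item[{[Bl]}] Andreas Blass, Simple cardinal characteristics of the continuum, in:
Set Theory of the Reals, Israel Mathematical Conference Proceedings 6 (1993),
63--90. arXiv:math/9405202.

\item[{[Bn]}] Will Brian, The Borel partition spectrum at successors of singular
cardinals, arXiv:2210.11962.

\item[{[E]}] Ryszard Engelking, General Topology, revised edition, Heldermann,
Berlin, 1989.

\item[{[FS]}] Vera Fischer and Lukas Schembecker, Realizing arbitrarily large
spectra of $\mathfrak{a}_{\mathrm T}$, arXiv:2312.10006.

\item[{[H]}] Stephen Hechler, Short complete nested sequences in
$\beta N\setminus N$ and small maximal almost-disjoint families, General Topology
and its Applications 2 (1972), 139--149.

\item[{[HG]}] Michael Hru\v{s}\'ak and Salvador Garc\'{\i}a Ferreira, Ordering MAD
families a la Kat\v{e}tov, Journal of Symbolic Logic 68 (2003), 1337--1353.

\item[{[K]}] Kenneth Kunen, Set Theory. An Introduction to Independence Proofs,
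North-Holland, Amsterdam, 1980.

\item[{[Ku]}] Milo\v{s} Kurili\'c, Cohen-stable families of subsets of integers,
Journal of Symbolic Logic 66 (2001), 257--270.

\item[{[Sh620]}] Saharon Shelah, Special subsets of ${}^{\mathrm{cf}(\mu)}\mu$,
Boolean algebras and Maharam measure algebras, Topology and its Applications 99
(1999), 135--235.

\item[{[ShSp]}] Saharon Shelah and Otmar Spinas, Mad spectra, Journal of Symbolic
Logic 80 (2015), no.~3, 901--916. Numbers refer to arXiv:1402.5616.
\end{itemize}

\end{document}
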